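\documentclass{amsart}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=magenta]{hyperref}
\usepackage{amsmath,amssymb,amsthm,enumitem,bbm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\bX}{\mathbf{X}^{(n)}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}^{(n)}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\todistr}{\overset{d}{\underset{n\to\infty}\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
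\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The least common multiple of random integers: a short proof]{A short proof of the limit theorem for\\ the least common multiple of random integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bostan, Marynych and Raschel gave a criterion for a multiplicative function of the least common multiple of $k$ uniform random integers to converge in distribution, after normalization, to an infinite product of independent random variables. We give a short proof of their theorem. It rests on one observation: once a single prime power has been removed from a uniform random integer, its law is bounded, up to a negligible event, by a constant times the law of an integer with independent prime exponents. This replaces the truncations and the second moment computation of the original proof. The argument applies unchanged to all multiplicative functions of several variables, and thus settles the case of cubes in a problem of Kabluchko, Marynych and Raschel.
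\end{abstract}

\maketitle

\section{Introduction}

A classical principle of probabilistic number theory says that the primes divide a large random integer almost independently of each other, $p^a$ being a divisor with probability $p^{-a}$. The Erd\H{o}s--Wintner theorem~\cite{EW} is one of its precise forms. An additive function has a limit distribution exactly when the corresponding series of independent random variables converges almost surely.

Let $X_1^{(n)},\ldots,X_k^{(n)}$ be independent and uniform on $\{1,\ldots,n\}$, and put
\[
L_n(k)=\lcm\bigl(X_1^{(n)},\ldots,X_k^{(n)}\bigr).
\]
The moments of $L_n(k)$ were found asymptotically by Ces\`aro for $k=2$, by Fern\'andez and Fern\'andez~\cite{FF} for $k=3$, and by Hilberdink and T\'oth~\cite{HT} for every $k$. Bostan, Marynych and Raschel then obtained an analogue of the Erd\H{o}s--Wintner theorem for $f(L_n(k))/n^{rk}$, where $f$ is multiplicative, see Theorem~2.3 in~\cite{BMR}. The purpose of this note is to give a simpler proof of that result.

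The difficulty is to show that the large primes contribute a factor close to $1$, although the limiting product may converge only conditionally. The proof in~\cite{BMR} takes logarithms, discards repeated primes, truncates the summands, splits the primes at $\sqrt n$, and computes a second moment from the joint law of two prime exponents. Quoting the Erd\H{o}s--Wintner theorem or the Tur\'an--Kubilius inequality (see Chaps.~III.3 and~III.4 in~\cite{Ten}) would only move this work into the quoted result. Easier first moment arguments were given, in more general settings, by Kowalski~\cite{Kow} and by Kabluchko, Marynych and Raschel~\cite{KMR}. Both assume absolute convergence, and so do not recover the theorem of~\cite{BMR}.

We compare probabilities instead of moments. For independent exponents, the large primes contribute a factor close to $1$ by the very definition of a convergent product. It would therefore suffice to know that events which are rare for independent exponents are also rare for a uniform integer. This is false, but it becomes true after one prime power is removed from the uniform integer (Lemma~\ref{lem:remove}). The removal affects only $k$ factors of the product, and a union bound takes care of those. In this way the limit theorem follows directly from the almost sure convergence of the product, without logarithms of $f$, truncations or correlation estimates. All we need to know about the primes are two weak bounds of Chebyshev and Mertens, whose short proofs are recalled in the Appendix.

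The ideas behind Lemma~\ref{lem:remove} come from earlier work. Arratia~\cite{Arr} showed that a uniform integer is approximately one prime times an integer with the harmonic law, which gives $h\leq n$ a weight proportional to $1/h$. Chen, Jaramillo and Yang~\cite{CJY} combined this with the fact that the harmonic law is a conditioned version of the independent model, in order to obtain rates in the Erd\H{o}s--Kac theorem. Our lemma is a crude one-sided version of these two facts. Bounding the tails of an additive function by a constant times those of its independent model is an idea of Ruzsa~\cite{Ruz}, see also~\cite{Sta}. The prime power is selected by means of Chebyshev's identity $\log x=\sum_{q\mid x}\Lambda(q)$, a standard device for bounding sums of multiplicative functions; as a random operation, this is one step of the von Mangoldt chain of~\cite{ABL}. The routine parts of the proof, namely Proposition~\ref{prop:series} and the treatment of the small primes, follow~\cite{BMR} and are proved again here.

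We end with some notation. The letter $p$ always denotes a prime, sums and products over primes are taken in increasing order, and $\N_0=\N\cup\{0\}$. The exponent of $p$ in $x\in\N$ is $\lambda_p(x)$, and $\lambda_p$ acts on vectors coordinatewise. The random variables $U_j$ and $\mathcal G_j(p)$, for $1\leq j\leq k$ and $p$ prime, are mutually independent, $U_j$ is uniform on $(0,1)$, and
\[
\P\{\mathcal G_j(p)=a\}=\Bigl(1-\frac1p\Bigr)\frac1{p^a},\qquad a\in\N_0.
\]
We put $M_j^{(n)}=\prod_{p\leq n}p^{\mathcal G_j(p)}$, and write $\bX$, $\bM$, $\bG(p)$ and $\bU$ for the vectors with coordinates $X_j^{(n)}$, $M_j^{(n)}$, $\mathcal G_j(p)$ and $U_j$. As usual, a product $\prod_p z_p$ of complex numbers \emph{converges} if only finitely many factors vanish and the partial products of the others have a finite nonzero limit. Its value is then $\lim_m\prod_{p\leq m}z_p$, and it satisfies Cauchy's condition
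\begin{equation}\label{eq:cauchy}
\lim_{m\to\infty}\ \sup_{v>u\geq m}\Bigl|\prod_{u<p\leq v}z_p-1\Bigr|=0.
\end{equation}

\section{Main results}\label{sec:main}

Fix $k\in\N$, $r\in\R$ and a multiplicative function $f:\N\to\C$. The candidate limit is
\begin{equation}\label{eq:limit}
X_{f,\infty,k}=\prod_p\frac{f\bigl(p^{\max_j\mathcal G_j(p)}\bigr)}{p^{r\sum_j\mathcal G_j(p)}}.
\end{equation}
Let $B_{p,r}=\Log(f(p)/p^r)$, where $\Log$ has imaginary part in $(-\pi,\pi]$. When $f(p)=0$ we agree that $|B_{p,r}|=\infty$.

\begin{proposition}\label{prop:series}
For each $A>0$, the a.s.\ convergence of \eqref{eq:limit} is equivalent to the convergence of the three series
\begin{equation}\label{eq:three}
\sum_{p:\,|B_{p,r}|\geq A}\frac1p,\qquad
\sum_{p:\,|B_{p,r}|\leq A}\frac{B_{p,r}}p,\qquad
\sum_{p:\,|B_{p,r}|\leq A}\frac{|B_{p,r}|^2}p.
\end{equation}
\end{proposition}

We can now state the theorem of Bostan, Marynych and Raschel.

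\begin{theorem}\label{thm:main}
Each of the following four assertions implies the others:
\begin{enumerate}[label={\rm(\roman*)},ref={(\roman*)}]
\item\label{i} the product \eqref{eq:limit} converges a.s.;
\item\label{ii} the three series \eqref{eq:three} converge for some $A>0$;
\item\label{iii} the product \eqref{eq:limit} converges a.s., and
\[
\frac{f(L_n(k))}{\bigl(X_1^{(n)}\cdots X_k^{(n)}\bigr)^r}\todistr X_{f,\infty,k};
\]
\item\label{iv} the product \eqref{eq:limit} converges a.s., and
\[
\frac{f(L_n(k))}{n^{rk}}\todistr X_{f,\infty,k}\,(U_1\cdots U_k)^r.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{BMR} the three series are formed with $\log(|f(p)|/p^r)$. If $f(p)\geq0$ for all primes $p$, the two statements are identical. In general, the conditions of~\cite{BMR} are our conditions for $|f|$. By Theorem~\ref{thm:main} they are equivalent to each of \ref{i}, \ref{iii} and \ref{iv} for $|f|$. In particular they follow from \ref{i} for $f$, by taking moduli.

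They do not, however, imply \ref{i} for $f$ itself. For the Liouville function and $r=0$ they hold trivially, while the factor in \eqref{eq:limit} equals $-1$ whenever $\sum_j\mathcal G_j(p)=1$, which a.s.\ happens for infinitely many $p$. The complex logarithm, also used in Proposition~2.3 of~\cite{KMR}, repairs this implication. It is the only change we have made to the statement.
\end{remark}

The least common multiple plays no role in our argument, and it is easier to prove the main implication in the following form.

\begin{theorem}\label{thm:general}
For every prime $p$, let $F_p:\N_0^k\to\C$ satisfy $F_p(\mathbf 0)=1$, and put $F(\bx)=\prod_pF_p(\lambda_p(\bx))$ for $\bx\in\N^k$. If $F_\infty=\prod_pF_p(\bG(p))$ converges a.s., then
\[
\bigl(F(\bX),\,\bX/n\bigr)\todistr(F_\infty,\bU).
\]
\end{theorem}

\begin{remark}
These functions $F$ are precisely the multiplicative functions of $k$ variables. Theorem~2.4 in~\cite{KMR} gives their convergence in distribution on a large class of domains, under an absolute convergence assumption. It is noted there that a proof assuming only the three series condition for the a.s.\ convergence of $F_\infty$ appears very difficult, even for the cube $\{1,\ldots,n\}^k$. Theorem~\ref{thm:general} settles the case of the cube.
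\end{remark}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:series}]
The events $E_p=\{\sum_j\mathcal G_j(p)=1\}$ are independent, and
\[
\pi_p:=\P\{E_p\}=\frac kp\Bigl(1-\frac1p\Bigr)^k,\qquad
\P\Bigl\{\sum_j\mathcal G_j(p)\geq2\Bigr\}\leq\frac{k+\binom k2}{p^2}.
\]
By the Borel--Cantelli lemma, a.s.\ for all large $p$ the factor in \eqref{eq:limit} is $f(p)/p^r$ on $E_p$ and $1$ off $E_p$. A convergent product has only finitely many factors equal to $0$ or to $e^{2A}$. Hence, whenever $f(p)=0$, we may replace $f(p)/p^r$ by $e^{2A}$ without affecting either side of the equivalence. The product then converges a.s.\ if and only if $\sum_pB_{p,r}\1_{E_p}$ does.

Kolmogorov's three series theorem (Section~IX.9 in~\cite{Fel}) says that a series of independent variables $\zeta_p$ converges a.s.\ if and only if $\sum\P\{|\zeta_p|\geq A\}$, $\sum\E\zeta_p'$ and $\sum\Var\zeta_p'$ converge, where $\zeta_p'=\zeta_p\1_{\{|\zeta_p|\leq A\}}$. The complex case follows from the real one by separating the real and imaginary parts of $\zeta_p'$. For $\zeta_p=B_{p,r}\1_{E_p}$ we get the series \eqref{eq:three} with $1/p$ replaced by $\pi_p$, $\pi_p$ and $\pi_p(1-\pi_p)$ respectively. These weights are $k/p+O(p^{-2})$ and their coefficients are bounded, so the replacement does not affect convergence.
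\end{proof}

Let $\Lambda(q)=\log p$ if $q=p^a$ with $a\geq1$, and $\Lambda(q)=0$ otherwise, so that $\sum_{q\mid x}\Lambda(q)=\log x$. The bounds of Chebyshev and Mertens that we use are
\begin{equation}\label{eq:CM}
\sum_{q\leq y}\Lambda(q)\leq 3y\quad(y\geq1),\qquad\qquad
\prod_{p\leq n}\Bigl(1-\frac1p\Bigr)\geq\frac1{20\log n}\quad(n\geq2).
\end{equation}
The values of the constants do not matter. The next lemma is the key step.

\begin{lemma}\label{lem:remove}
Let $n\geq2$ and let $X$ be uniform on $\{1,\ldots,n\}$. There is a random divisor $H$ of $X$ such that $X/H$ is $1$ or a prime power and, with $C=120$,
\[
\P\{H=h,\ X>\sqrt n\}\leq C\,\P\{M_1^{(n)}=h\},\qquad h\in\N.
\]
\end{lemma}

\begin{proof}
Given $X=x>1$, choose a divisor $q$ of $x$ with probability $\Lambda(q)/\log x$, and put $H=x/q$. If $X=1$, put $H=1$. There is nothing to prove for $h>n$. For $h\leq n$, the bounds \eqref{eq:CM} give
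\begin{align*}
\P\{H=h,\ X>\sqrt n\}&=\frac1n\sum_{q:\,\sqrt n<qh\leq n}\frac{\Lambda(q)}{\log(qh)}
\leq\frac2{n\log n}\sum_{q\leq n/h}\Lambda(q)\leq\frac6{h\log n},\\
\P\{M_1^{(n)}=h\}&=\frac1h\prod_{p\leq n}\Bigl(1-\frac1p\Bigr)\geq\frac1{20\,h\log n}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $n>m\geq1$ write $F(\bX)=Y_m(n)Z_m(n)$, where $Y_m(n)$ collects the factors with $p\leq m$ and $Z_m(n)$ those with $m<p\leq n$.

\smallskip
\emph{Large primes.} Fix $\varepsilon>0$. Call a sequence $(\ba_p)_p$ in $\N_0^k$ \emph{bad} if
\[
\Bigl|\prod_{u<p\leq v}F_p(\ba_p)-1\Bigr|>\varepsilon\qquad\text{for some }v>u\geq m,
\]
and call $\bx\in\N^k$ bad if $(\lambda_p(\bx))_p$ is bad. The quantities
\[
\delta_m=\P\{(\bG(p))_p\text{ is bad}\},\qquad
\sigma_m=\sum_{p>m}\P\{|F_p(\bG(p))-1|>\varepsilon\}
\]
tend to $0$ as $m\to\infty$. For $\delta_m$ this follows from \eqref{eq:cauchy}. For $\sigma_m$ it follows from the second Borel--Cantelli lemma, since the variables $F_p(\bG(p))$ are independent and tend to $1$ a.s.

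Apply Lemma~\ref{lem:remove} independently to the coordinates of $\bX$, and call the resulting vector $\bH$. If $\bM$ is bad then so is $(\bG(p))_p$, because $F_p(\mathbf 0)=1$. Multiplying the $k$ inequalities of the lemma and summing over the bad vectors, we obtain
\begin{equation}\label{eq:blocks}
\P\{\bH\text{ is bad}\}\leq\frac k{\sqrt n}+C^k\,\P\{\bM\text{ is bad}\}\leq\frac k{\sqrt n}+C^k\delta_m.
\end{equation}
Moreover, $\P\{\lambda_p(\bX)=\ba\}\leq p^{-(a_1+\cdots+a_k)}\leq2^k\,\P\{\bG(p)=\ba\}$ for all $\ba\in\N_0^k$, so
\begin{equation}\label{eq:single}
\P\bigl\{|F_p(\lambda_p(\bX))-1|>\varepsilon\text{ for some }p>m\bigr\}\leq2^k\sigma_m.
\end{equation}

Suppose that neither of the events in \eqref{eq:blocks} and \eqref{eq:single} occurs. At most $k$ primes of $(m,n]$ satisfy $\lambda_p(\bX)\neq\lambda_p(\bH)$, and each of them contributes to $Z_m(n)$ a factor within $\varepsilon$ of $1$. They cut the other primes of $(m,n]$ into at most $k+1$ blocks of consecutive primes. Each block also contributes a factor within $\varepsilon$ of $1$, because $\bH$ is not bad. Therefore
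\[
\P\bigl\{|Z_m(n)-1|>(1+\varepsilon)^{2k+1}-1\bigr\}\leq\frac k{\sqrt n}+C^k\delta_m+2^k\sigma_m,
\]
and, $\varepsilon$ being arbitrary,
\begin{equation}\label{eq:tail}
\lim_{m\to\infty}\limsup_{n\to\infty}\P\{|Z_m(n)-1|>\eta\}=0\qquad\text{for every }\eta>0.
\end{equation}

\smallskip
\emph{Small primes.} For $t\in[0,1]$ and $d=\prod_{p\leq m}p^{a_p}$,
\[
\P\{X_j^{(n)}\leq tn,\ \lambda_p(X_j^{(n)})\geq a_p\text{ for all }p\leq m\}
=\frac1n\Bigl\lfloor\frac{tn}d\Bigr\rfloor\underset{n\to\infty}\longrightarrow\frac td,
\]
and the limit equals $\P\{U_j\leq t,\ \mathcal G_j(p)\geq a_p\text{ for all }p\leq m\}$. By inclusion-exclusion, the convergence of these probabilities persists with ``$=a_p$'' in place of ``$\geq a_p$''. As the $k$ coordinates are independent, it follows that
\begin{equation}\label{eq:head}
\bigl(Y_m(n),\,\bX/n\bigr)\todistr(Y_m,\bU),\qquad\text{where }Y_m=\prod_{p\leq m}F_p(\bG(p)).
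\end{equation}

\smallskip
\emph{Conclusion.} By assumption $Y_m\to F_\infty$ a.s., so $S=\sup_m|Y_m|$ is a.s.\ finite. For $\eta,K>0$, relation \eqref{eq:head} yields
\[
\limsup_{n\to\infty}\P\{|F(\bX)-Y_m(n)|>\eta\}\leq\P\{S\geq K\}+\limsup_{n\to\infty}\P\{|Z_m(n)-1|>\eta/K\}.
\]
Letting $m\to\infty$ and then $K\to\infty$, we see from \eqref{eq:tail} that the left-hand side tends to $0$ as $m\to\infty$. Now recall Theorem~3.2 in~\cite{Bil}: if $W_{m,n}\to W_m$ as $n\to\infty$ and $W_m\to W$ as $m\to\infty$, both in distribution, and if $\lim_m\limsup_n\P\{|V_n-W_{m,n}|>\eta\}=0$ for every $\eta>0$, then $V_n\to W$ in distribution. Taking $W_{m,n}=(Y_m(n),\bX/n)$ and $V_n=(F(\bX),\bX/n)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertions \ref{i} and \ref{ii} are equivalent by Proposition~\ref{prop:series}, and \ref{i} is part of both \ref{iii} and \ref{iv}. Assume \ref{i}, and apply Theorem~\ref{thm:general} with
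\[
F_p(\ba)=\frac{f(p^{\max_ja_j})}{p^{r(a_1+\cdots+a_k)}},\qquad\text{so that}\qquad
F(\bx)=\frac{f(\lcm(x_1,\ldots,x_k))}{(x_1\cdots x_k)^r}.
\]
The convergence of the first component is \ref{iii}. The map $(z,\mathbf u)\mapsto z(u_1\cdots u_k)^r$ is continuous on $\C\times(0,\infty)^k$, and applying it gives \ref{iv}.
\end{proof}

\appendix
\section{On the bounds of Chebyshev and Mertens}

For completeness we prove the classical inequalities \eqref{eq:CM}. Both come from the formula $\log N!=\sum_q\Lambda(q)\lfloor N/q\rfloor$, obtained by summing $\log x=\sum_{q\mid x}\Lambda(q)$ over $x\leq N$.

The difference $\lfloor 2N/q\rfloor-2\lfloor N/q\rfloor$ is nonnegative, and equals $1$ for $N<q\leq2N$. Hence
\[
\sum_{N<q\leq2N}\Lambda(q)\leq\log\binom{2N}N\leq2N\log2.
\]
Summing over those $N\in\{1,2,4,\ldots\}$ which are smaller than $y$, we find that $\sum_{q\leq y}\Lambda(q)\leq4y\log2\leq3y$.

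For the second bound, note that $1/(p-1)\leq2/p\leq(4/n)\lfloor n/p\rfloor$ for $p\leq n$, so
\[
\E\log M_1^{(n)}=\sum_{p\leq n}\frac{\log p}{p-1}\leq\frac4n\log n!\leq4\log n.
\]
Markov's inequality and the bound $\sum_{h\leq n^8}1/h\leq1+8\log n\leq10\log n$ now give
\[
\frac12\leq\P\{M_1^{(n)}\leq n^8\}\leq\prod_{p\leq n}\Bigl(1-\frac1p\Bigr)\sum_{h\leq n^8}\frac1h\leq10\log n\prod_{p\leq n}\Bigl(1-\frac1p\Bigr).
\]

\end{document}
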